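\documentclass[onecolumn,a4paper]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,bm,cite,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\code}{\mathcal{C}}
\newcommand{\List}{\mathcal{L}}
\newcommand{\Rset}{\mathcal{R}}
\newcommand{\dH}{\mathrm{d}_\mathrm{H}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{List Decoding of Locally Repairable Codes:\\ A Short Proof and Smaller Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given for the theorem of Holzbaur, Puchinger, and Wachter-Zeh that locally repairable codes (LRCs) are list-decodable up to $d/\varrho$ times the local Johnson radius, where $d$ and $\varrho$ are the global and the local distance. The proof repeatedly fixes the local codeword that is most frequent in the list. It recovers the radius and the list size bound of that theorem exactly, for every alphabet size. It further shows that, with $\mu$ repair sets, the list size at a fraction $1-\varepsilon$ of this radius is at most $4^{\mu}\varepsilon^{-4}$. An example shows that the exponential dependence on $\mu$ is necessary.
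\end{abstract}

\section{Introduction}

A distributed storage system should be able to replace a failed node without contacting many others. \emph{Locally repairable codes} (LRCs) \cite{Gopalan2012,Kamath2014,Tamo2014} achieve this by splitting the nodes into repair sets, each protected by a local code. Although this redundancy is designed for erasures, it also helps against errors. Minimum distance alone guarantees short lists up to the Johnson radius \cite{Johnson1962,Bassalygo1965}. Holzbaur and Wachter-Zeh \cite{HW2018} showed that an LRC can be list-decoded further whenever its relative local distance exceeds its relative global distance. The general, alphabet-dependent form of this result is the main list-decoding theorem of Holzbaur, Puchinger, and Wachter-Zeh \cite[Theorem~4]{HPW}.

The proof in \cite{HPW} first bounds the number of locally decodable repair sets in terms of the unknown global radius. It then shows by differentiation that the Johnson radius is monotone in the length. Next, it inserts a length that depends on the unknown radius and solves the resulting equation. Finally, it enumerates all choices of repair sets and local codewords. The alphabet-independent proof in \cite{HW2018} follows the same plan, and we are not aware of any other. The enumeration raises the local list size to a power that grows with the number of repair sets, and reducing the list size is posed as an open problem in \cite{HPW}.

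\textbf{Our Contribution:}
We prove \cite[Theorem~4]{HPW} in full and from first principles. The radius is verified in one line, because the Johnson condition is homogeneous in length, distance, and radius. No monotonicity lemma is needed and no equation is solved. In place of the enumeration, we look at the whole list at once. Some repair set has few errors \emph{on average over the list}, so many list members agree on it. We keep these members, delete the repair set, and repeat. One estimate of the fraction kept gives the bound of \cite{HPW}. A second gives an explicit bound in which no local list size appears. The latter is polynomial for logarithmically many repair sets, whereas \cite{HPW} requires constantly many. The results of \cite{HPW} on decoding algorithms, interleaving, and partial MDS codes are not considered here.

Several ingredients are known. Fixing local codewords and applying the Johnson bound to the remaining positions is the idea of \cite{HW2018,HPW}, and our count of badly corrupted repair sets is the one behind \cite[Lemma~2]{HPW}. Lemma~\ref{lem:johnson} is a form of the standard averaging proof of the Johnson bound (cf.~\cite[Section~2]{CGV}). Recursing on a most frequent element is the device of the Erd\H{o}s--Rado sunflower lemma \cite{ER}. Gopalan, Guruswami, and Raghavendra \cite{GGR} obtained a radius of the same shape for tensor codes, and bounded the lists of interleaved codes by fixing one component at a time.

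\textbf{Structure of the Paper:}
Section~\ref{sec:prelim} fixes the notation. The theorem is proved in Section~\ref{subsec:radius}, and Section~\ref{subsec:asymptotic} discusses how the list size grows. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

All codes are over an alphabet of size $q\ge2$ and need not be linear. The Hamming distance is denoted by $\dH$. Throughout, $\theta=1-\frac1q$. Every statement also holds with $\theta=1$, which gives the alphabet-independent version.

\subsection{Locally Repairable Codes}

\begin{definition}[LRC]
A code $\code$ of length $n$ and minimum distance $d$ is an \emph{LRC} with local distance $\varrho$ if its positions are partitioned into $\mu=n/n_l$ \emph{repair sets} of size $n_l$ such that, for each repair set $\Rset$, distinct words of the \emph{local code} $\code|_{\Rset}$ have distance at least $\varrho$.
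\end{definition}

Distinct codewords differ on some repair set, so $d\ge\varrho$. The $[n,k,r,\varrho]_q$ LRCs of \cite{HPW} are of this kind. The parameters $k$ and $r$ play no role below.

\subsection{List Decoding and the Johnson Radius}

As in \cite{HPW}, decoding with radius $\tau$ means correcting up to $\lceil\tau-1\rceil$ errors. Thus a code is \emph{$(\tau,L)$-list-decodable} if every word is at distance less than $\tau$ from at most $L$ codewords. We write $L_{(N,\delta,\tau)}$ for the least $L$ that works for all $q$-ary codes of length $N$ and distance at least $\delta$.

\begin{definition}[Johnson condition]
A triple $(N,\delta,\tau)$ satisfies the \emph{Johnson condition} if
\begin{equation}\label{eq:condition}
0<\tau\le\delta \qquad\text{and}\qquad \theta N(2\tau-\delta)\le\tau^2 .
\end{equation}
\end{definition}

For $\delta\le\theta N$, this says that $\tau$ is positive and at most the \emph{Johnson radius}
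\[
\tau_J(N,\delta)=\theta N\left(1-\sqrt{1-\tfrac{\delta}{\theta N}}\right),
\]
at which the last inequality of \eqref{eq:condition} is an equality. Whenever we write $\tau_J(N,\delta)$, we assume that it is defined, i.e., that $\delta\le\theta N$. The local Johnson radius is $\tau_l=\tau_J(n_l,\varrho)$.

\section{List Decoding of Errors in Locally Repairable Codes}

\subsection{Decoding Radius and List Size}\label{subsec:radius}

We begin with the Johnson bound, stated for a codeword drawn from an arbitrary distribution.

\begin{lemma}\label{lem:johnson}
Let $(N,\delta,\tau)$ satisfy the Johnson condition. Let $X$ be a random codeword of a code of length $N$ and distance at least $\delta$, and let $\bm w$ be a word with $e:=\Ex\,\dH(X,\bm w)\le\tau$. Then some value of $X$ has probability at least $(1-e/\tau)^2$. In particular, at most $(1-t/\tau)^{-2}$ codewords lie within distance $t<\tau$ of any word.
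\end{lemma}

\begin{IEEEproof}
Let $p$ be the largest probability of a value of $X$, let $X'$ be an independent copy of $X$, and put $e_j=\Pr\{X_j\ne w_j\}$. By Cauchy--Schwarz,
\[
\Pr\{X_j=X_j'\}\ge(1-e_j)^2+\frac{e_j^2}{q-1}\ge 1-2e_j+\frac{e_j^2}{\theta}.
\]
Since $\Pr\{X=X'\}\le p$ and $\sum_j e_j^2\ge e^2/N$, summing over $j$ gives
\begin{equation}\label{eq:average}
\delta(1-p)\le\Ex\,\dH(X,X')\le 2e-\frac{e^2}{\theta N}.
\end{equation}
Write $e=z\tau$. By \eqref{eq:condition}, the right-hand side is at most
\[
2z\tau-z^2(2\tau-\delta)=2z(1-z)\tau+z^2\delta\le\delta\big(1-(1-z)^2\big).
\]
Hence $p\ge(1-z)^2$. For the last claim, let $X$ be uniform on the codewords in question.
\end{IEEEproof}

Parts (a) and (b) of the next theorem are the result of \cite[Theorem~4]{HPW}, where our $s$ is denoted by $\lceil\sigma\rceil$. Part (a) is what makes (b) useful, since it places the last factor of \eqref{eq:listsize}, like the local one, in the range of the Johnson bound. Part (c) is the additional explicit bound.

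\begin{theorem}[List Decoding of LRCs]\label{thm:main}
Let $\code$ be an LRC, and define
\[
s=\max\left\{0,\ \mu-\left\lfloor\frac d\varrho\right\rfloor\right\},
\qquad
\tau_g=\begin{cases}\frac d\varrho\cdot\tau_l, &\text{if } s>0,\\[2pt] \tau_J(n,d), &\text{if } s=0.\end{cases}
\]
\begin{enumerate}[label=(\alph*)]
\item The triple $(n-sn_l,d,\tau_g)$ satisfies the Johnson condition.
\item The code $\code$ is $(\tau_g,L_g)$-list-decodable with
\begin{equation}\label{eq:listsize}
L_g\le\binom{\mu}{s}\,L_{(n_l,\varrho,\tau_l)}^{\,s}\,L_{(n-sn_l,d,\tau_g)} .
\end{equation}
\item If $s>0$ and $0\le t<\tau_g$, the number of codewords within distance $t$ of any word is at most
\begin{equation}\label{eq:explicit}
\binom{\mu}{s-1}^{2}\left(1-\frac{t}{\tau_g}\right)^{-4}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
For $s=0$, parts (a) and (b) hold by definition. Let $s>0$, and put $\kappa=d/\varrho$ and $m=\mu-s=\lfloor\kappa\rfloor$.

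\emph{Part (a).} We have $n-sn_l=mn_l$, $\ \tau_g=\kappa\tau_l\le\kappa\varrho=d$, and
\[
\theta mn_l\,(2\tau_g-d)=m\kappa\cdot\theta n_l(2\tau_l-\varrho)=m\kappa\,\tau_l^2\le\tau_g^2 .
\]

\emph{Thinning the list.} Fix a word $\bm w$ and $t<\tau_g$, and note that $t<(m+1)\tau_l$. Let $\List_\mu$ be the set of codewords within distance $t$ of $\bm w$, which we may assume to be nonempty. Initially, all $\mu$ repair sets are \emph{free}. For $i=\mu,\mu-1,\dots,m+1$, choose a pair $(\Rset,\bm a)$, consisting of one of the $i$ free repair sets and a local codeword on it, that maximizes the fraction $p_i$ of $\bm c\in\List_i$ with $\bm c|_{\Rset}=\bm a$. Let $\List_{i-1}$ consist of these $\bm c$, and remove $\Rset$ from the free sets. Then
\begin{equation}\label{eq:product}
|\List_\mu|=|\List_m|\prod_{i=m+1}^{\mu}\frac1{p_i}.
\end{equation}
The members of $\List_m$ agree outside the last $m$ free sets. Restricted to these sets, they therefore form a code of size $|\List_m|$, length $mn_l$, and distance at least $d$, lying within distance $t$ of the restriction of $\bm w$.

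\emph{Part (b).} By the last sentence, $|\List_m|\le L_{(mn_l,d,\tau_g)}$. At step $i$, at most $iL_{(n_l,\varrho,\tau_l)}$ pairs $(\Rset,\bm a)$ satisfy $\dH(\bm a,\bm w|_{\Rset})<\tau_l$. Each member of $\List_i$ matches at least $i-m$ of them, because it has $\tau_l$ or more errors in at most $m$ repair sets. Hence
\[
p_i\ge\frac{i-m}{i\,L_{(n_l,\varrho,\tau_l)}} .
\]
Since $\prod_{i=m+1}^{\mu}\frac{i}{i-m}=\binom{\mu}{s}$, equation \eqref{eq:product} with $t=\lceil\tau_g-1\rceil$ gives \eqref{eq:listsize}.

\emph{Part (c).} Put $x=t/\tau_l$, so that $x/\kappa=t/\tau_g<1$. By (a) and Lemma~\ref{lem:johnson}, $|\List_m|\le(1-x/\kappa)^{-2}$. At step $i$, draw a member of $\List_i$ uniformly at random. One of the $i$ free sets contains at most $t/i<\tau_l$ errors in expectation, and Lemma~\ref{lem:johnson} for its local code gives $p_i\ge(1-x/i)^2$. Using $x<\kappa<m+1$ in \eqref{eq:product}, we obtain
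\[
\sqrt{|\List_\mu|}\le\frac{\kappa}{\kappa-x}\prod_{i=m+1}^{\mu}\frac{i}{i-x}
\le\left(\frac{\kappa}{\kappa-x}\right)^{2}\prod_{i=m+2}^{\mu}\frac{i}{i-m-1}
=\left(1-\frac t{\tau_g}\right)^{-2}\binom{\mu}{s-1},
\]
which is \eqref{eq:explicit}.
\end{IEEEproof}

\begin{remark}
Part (b) does not depend on our conventions. Its proof works equally well if all balls are taken to be closed. If $\code$ is linear, the list sizes in \eqref{eq:listsize} are applied only to local codes of $\code$ and to cosets of shortened codes of $\code$, so they may be taken over linear codes.
\end{remark}

\begin{remark}
For $s>0$, the radius can be written as $\tau_g=d\big/\big(1+\sqrt{1-\varrho/(\theta n_l)}\big)$. The Johnson radius $\tau_J(n,d)$ is the same expression with $d/n$ in place of $\varrho/n_l$. As $s>0$ means $\varrho/n_l>d/n$, we recover the gain $\tau_g>\tau_J(n,d)$ observed in \cite{HPW}.
\end{remark}

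The closed form \eqref{eq:explicit} is meant for asymptotic use and can be larger than \eqref{eq:listsize}. For given parameters, it is better to bound the factors of \eqref{eq:product} directly by \eqref{eq:average}, whose right-hand side increases with $e$ for $e\le\theta N$.

\begin{example}
Let $n=500$, $n_l=100$, $\varrho=68$, $d=268$, $\theta=1$, and $t=171$, so that $\mu=5$ and $m=3$. For these parameters, \cite[Section~IV-B]{HPW} evaluates \eqref{eq:listsize} to about $2.2\cdot10^6$. Applying \eqref{eq:average} with $e\le171/5$, $e\le171/4$, and $e\le171$ gives $1/p_5\le6.1$, $1/p_4\le88$, and $|\List_3|\le11$, respectively. Hence every list has fewer than $6000$ members.
\end{example}

\subsection{Asymptotic Behavior}\label{subsec:asymptotic}

For $t\le(1-\varepsilon)\tau_g$, the bound \eqref{eq:explicit} is at most $4^\mu\varepsilon^{-4}$, regardless of $n$ and $q$. At the full radius we obtain the following, with an exponent that we have not optimized.

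\begin{corollary}
If $s>0$, then $\code$ is $(\tau_g,L_g)$-list-decodable with
\[
L_g\le\binom{\mu}{\lfloor d/\varrho\rfloor+1}^{2}\,(2qn^4)^4 ,
\]
where the factor $q$ can be omitted for $\theta=1$. This is polynomial in $n$ and $q$ if $\mu=O(\log n)$, and also for arbitrary $\mu$ if $d/\varrho=O(1)$.
\end{corollary}

\begin{IEEEproof}
Let $t=\lceil\tau_g-1\rceil$ and $u=t\varrho/d<\tau_l$. The number
\[
u^2-\theta n_l(2u-\varrho)=(\tau_l-u)(2\theta n_l-\tau_l-u)
\]
is positive, and it is an integer multiple of $1/(qd^2)$, or of $1/d^2$ if $\theta=1$. Therefore
\[
1-\frac{t}{\tau_g}=\frac{\tau_l-u}{\tau_l}\ge\frac1{2qd^2n_l^2}\ge\frac1{2qn^4},
\]
again without $q$ if $\theta=1$. Now apply \eqref{eq:explicit}, noting that $\mu-(s-1)=\lfloor d/\varrho\rfloor+1$.
\end{IEEEproof}

A well-known family of large lists for Reed--Solomon codes shows that a factor exponential in $\mu$ has to remain.

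\begin{example}\label{ex:lower}
Let $\theta=1$, let $1\le\kappa<\mu\le q$ be integers with $q$ a prime power, and put $k=\mu-\kappa+1$. Take a Reed--Solomon code of length $\mu$ and dimension $k$, and repeat each symbol $\varrho$ times. This is an LRC with $n_l=\tau_l=\varrho$ and $\tau_g=d=\kappa\varrho$. Let $\bm w$ be the repeated evaluation of $y^k$. For each set $S$ of $k$ evaluation points, the polynomial $y^k-\prod_{\alpha\in S}(y-\alpha)$ has degree less than $k$ and agrees with $y^k$ exactly on $S$. Hence $\binom{\mu}{\kappa-1}$ codewords lie at distance $t=(\kappa-1)\varrho<\tau_g$ from $\bm w$. The upper bound \eqref{eq:explicit} equals $\binom{\mu}{\kappa+1}^2\kappa^4$. For $\kappa=\lfloor\mu/2\rfloor$, both numbers are $2^{\Theta(\mu)}$.
\end{example}

\section{Conclusion}\label{sec:conclusion}

The list-decoding theorem for LRCs follows from the homogeneity of the Johnson condition and from repeatedly fixing a most frequent local codeword. The same argument bounds the list size by $4^\mu$ times a polynomial of fixed degree. Two questions remain open. The first is whether the square on the binomial coefficient in \eqref{eq:explicit} can be removed, as Example~\ref{ex:lower} would permit. The second is whether a decoder can match the smaller list size in its running time, since the thinning procedure needs to know the list and is not itself a decoding algorithm.

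\end{document}
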